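\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}

\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\N{\mathcal{N}}
\def\eps{\varepsilon}
\newcommand{\un}{\mathds{1}}
\newcommand{\Var}{\operatorname{Var}}

\title{The sharp detection boundary for two-component Gaussian mixtures in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We observe $n$ independent vectors of $\R^d$ and test the standard Gaussian density $\phi_d$ against the mixture $(1-\eps)\phi_d+\eps\phi_d(\cdot-\mu)$. For bounded $\mu$, Laurent, Marteau and Maugis-Rabusseau found the order of the separation rate. We remove the bound on $\mu$ and determine the minimax separation radius in Euclidean norm, with its exact constant, for dense and sparse contaminations and with no relation between $n$ and $d$. This radius is the smaller of two explicit quantities. The first comes from the empirical mean. When $d\le n\eps$, the second is the Ingster--Donoho--Jin boundary for $n/d$ observations, and when $d>n\eps$ it is the threshold of a chi-squared scan. A test that does not use $\eps$ attains this radius. We also obtain the exact radius in supremum norm.
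\end{abstract}

\section{Introduction}

Consider i.i.d.\ observations $X_1,\dots,X_n$ in $\R^d$ with density $f$, and write $\phi_d$ for the density of $\N_d(0,I_d)$. We study the testing problem
\begin{equation}\label{eq:pb}
H_0: f=\phi_d\qquad\text{against}\qquad H_1: f=(1-\eps)\phi_d+\eps\phi_d(\cdot-\mu),
\end{equation}
where $\eps\in\,]0,1[$ and $\mu\in\R^d$. Under $H_1$, about $n\eps$ observations are shifted by a common vector, whose direction is unknown.

For $d=1$, the detection boundary is due to Ingster \cite{Ing}, and Donoho and Jin \cite{DJ} showed that higher criticism attains it. If $\eps=n^{-u}$ with $1/2<u<1$, it is $\mu^2=2\rho^*(u)\ln n$, where
\[
\rho^*(u)=u-\tfrac12\ \text{ for } u\le\tfrac34,\qquad \rho^*(u)=(1-\sqrt{1-u})^2\ \text{ for } \tfrac34\le u\le 1 .
\]
Other distributions are treated in \cite{CW} and in \cite{Kot}, which includes Gaussian vectors of fixed dimension shifted in a known direction.

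In growing dimension, Verzelen and Arias-Castro \cite{VAC} consider mixtures whose proportions stay away from $0$ and $1$. Banks et al.\ \cite{BMVVX} bound the detection threshold for balanced clusters when $d\asymp n$, and Barbier and Macris \cite{BM} compute the mutual information in a related sparse spiked model, also for $d\asymp n$. Another neighbouring problem is the detection of a submatrix whose entries all exceed a positive level. Butucea and Ingster \cite{BI} found its sharp threshold under a balance condition on the sides, and Knight and Chhor \cite{KC} recently found its order for all shapes.

Problem \eqref{eq:pb} itself was studied by Laurent, Marteau and Maugis-Rabusseau \cite{LMM}. Their main theorem assumes that the norm of $\mu$ is at most $M$. It locates the boundary at $\eps\|\mu\|_2\asymp d^{1/4}/\sqrt n$ and at $\eps\|\mu\|_\infty\asymp\sqrt{\ln (d)/n}$, up to constants depending on $M$. They leave open the optimal constants, the effect of $d$ in the sparse regime, and the existence of one test suited to all regimes.\footnote{We follow the 2015 preprint and have not consulted the full journal text. Its authors later also discussed unbounded means. We claim no novelty for the fact that the test based on the empirical mean still applies in that case, but we know of no matching bounds there.} We answer these three questions.

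Fix $\alpha,\beta\in\,]0,1[$ with $\alpha+\beta<1$. For $p\in\{2,\infty\}$ and given $(n,d,\eps)$, define the minimax second kind error and the minimax separation radius by
\[
\beta_p(r)=\inf_{\Psi_\alpha}\ \sup_{\|\mu\|_p\ge r}\P_{\eps,\mu}(\Psi_\alpha=0),\qquad
\underline r_p=\inf\{r>0:\ \beta_p(r)\le\beta\},
\]
where $\Psi_\alpha$ ranges over the tests of level $\alpha$. Set
\[
k=n\eps,\qquad q=n\eps^2,\qquad \ell=\ln(e/\eps),\qquad s=\ln(k/d),\qquad g(x)=x-\ln(1+x)\quad(x\ge0).
\]
For real $m>0$, let $\varrho_m^2=\frac dm\,g^{-1}(2m\ell/d)$, and define $R_2>0$ by
\begin{equation}\label{eq:R}
R_2^2=\begin{cases}
\max(1,\ \ell-s)&\text{if } s\ge \ell/3,\\[2pt]
2\big(\sqrt{\ell+s}-\sqrt s\big)^2&\text{if } 0\le s<\ell/3,\\[2pt]
\varrho_k^2&\text{if } s<0 .
\end{cases}
\end{equation}
Note that $\ell-s=\ln(ed/q)$. Let $\upsilon_\alpha$ be the $(1-\alpha)$-quantile of $\chi^2_d$, let $F_{d,\alpha}(\lambda)=\P(\chi^2_d(\lambda)\le\upsilon_\alpha)$, where $\lambda$ is the noncentrality, and let $\lambda_d$ solve $F_{d,\alpha}(\lambda_d)=\beta$. As $d\to\infty$, we have $\lambda_d\sim(z_\alpha+z_\beta)\sqrt{2d}$, where $z_\alpha=\Phi^{-1}(1-\alpha)$. Finally, let $K(\eps,r)$ be the Kullback--Leibler divergence $\int f\ln(f/\phi_1)$ for $f=(1-\eps)\phi_1+\eps\phi_1(\cdot-r)$. For $d\ge2$, let $R_\infty$ be the unique solution of
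\[
nK(\eps,R_\infty)=\ln d .
\]

\begin{thm}\label{thm:main}
Consider any sequence of triples $(n,d,\eps)$ such that $n\eps\to\infty$.
\begin{enumerate}
\item[(i)] If
\begin{equation}\label{eq:H}
\max(d,\ q,\ 1/q)\to\infty,
\end{equation}
then
\[
\underline r_2\ \sim\ \min\Big\{\sqrt{\frac{\lambda_d}{n\eps^2}},\ R_2\Big\}.
\]
A test that does not depend on $\eps$ attains this radius up to a factor $1+o(1)$ if $d\to\infty$, and up to any prescribed factor $1+\delta$ in general.
\item[(ii)] If $d\to\infty$, then $\underline r_\infty\sim R_\infty$.
\end{enumerate}
\end{thm}

Condition \eqref{eq:H} is automatic when $d\to\infty$. Only two regimes are left out of (i): bounded $n\eps$, and bounded $d$ with $n\eps^2\asymp1$. The answer has a different form there, and Theorem~\ref{thm:rest} gives it.

To illustrate (i), take $\eps=n^{-u}$ and $d\sim n^v$, with $0<u<1$ and $v>0$. Then
\[
\underline r_2^2\sim\begin{cases}
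(z_\alpha+z_\beta)\sqrt{2d}\,/(n\eps^2)&\text{if } u\le1/3\ \text{ or }\ v\le2-4u,\\[2pt]
2\rho^*\big(\tfrac{u}{1-v}\big)\ln(n/d)&\text{if } u>1/3\ \text{ and }\ 2-4u<v\le1-u,\\[2pt]
2\sqrt{u\,d\ln (n)/(n\eps)}&\text{if } u>1/3\ \text{ and }\ v>1-u .
\end{cases}
\]
Thus the rate of \cite{LMM} is optimal in every dimension when $\eps\ge n^{-1/3}$. In the last two lines it is too large by a power of $n$. In the second line, not knowing the direction costs exactly as much as dividing the sample size by $d$. Part (i) is our main contribution. Part (ii) is close to the one-column submatrix problem, whose order is known from \cite{KC}.

Section~\ref{s:lb} states the lower bounds and Section~\ref{s:ub} presents the tests. Section~\ref{s:rest} treats the two remaining regimes, and Section~\ref{s:disc} contains two corollaries and open questions. The proofs occupy Sections~\ref{s:plb}--\ref{s:prest}. They rely on properties of the chi-squared distribution (Appendix~\ref{a:chi}) and on unidimensional estimates (Appendix~\ref{a:uni}).

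We write $\P_0$ and $\P_{\eps,\mu}$ for the laws of the sample under $H_0$ and $H_1$, and $\|\cdot\|$ for $\|\cdot\|_2$. Under $\P_{\eps,\mu}$, we have $X_i=\mu\un_{i\in S}+\xi_i$, where the $\xi_i$ are standard Gaussian and the random set $S$ contains each index independently with probability $\eps$. The likelihood ratio is
\[
L_\mu=\prod_{i=1}^n\big(1-\eps+\eps e^{\langle\mu,X_i\rangle-\|\mu\|^2/2}\big).
\]
For a prior $\pi$, we put $\P_\pi=\int\P_{\eps,\mu}\,d\pi(\mu)$ and $L_\pi=\int L_\mu\,d\pi(\mu)$. The uniform law on $\{\|\mu\|=r\}$ is denoted by $\pi_r$. For a nonempty $V\subset\{1,\dots,n\}$, we put $Y_V=|V|^{-1/2}\sum_{i\in V}X_i$. The number $\delta\in\,]0,1[$ is fixed, while $r$ may vary along the sequence. In the proofs we pass to subsequences freely and write $R$ for $R_2$.

\section{Lower bounds}\label{s:lb}

\subsection{Lower bound for the Euclidean norm}

We first identify the minimax test, for every value of the parameters.

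\begin{prop}\label{prop:exact}
For all $n,d,\eps$ and $r>0$, the level-$\alpha$ test that rejects for large values of $L_{\pi_r}$ attains $\beta_2(r)$, and
\[
\beta_2(r)=\sup_{c\ge0}\big\{\E_0\min(L_{\pi_r},c)-\alpha c\big\}.
\]
\end{prop}

The next theorem says that below $R_2$ no test improves asymptotically on the chi-squared test applied to the empirical mean.

\begin{thm}\label{thm:lb2}
Assume that $k\to\infty$ and that \eqref{eq:H} holds. If $r\le(1-\delta)R_2$, then
\[
\beta_2(r)\ge F_{d,\alpha}(qr^2)-o(1).
\]
\end{thm}

The proof truncates the likelihood ratio before computing its second moment, in the tradition of \cite{IS,BI,ACV,BMVVX,PWB}. When $d\le k$, we integrate out $S$ and study the overlap of two directions. When $d>k$, we integrate out $\mu$ and study the overlap of two contaminated sets. In the latter case we truncate on all large subsets of $S$, an idea that we take from \cite{BI,ACV}.

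\subsection{Lower bound for the supremum norm}

\begin{thm}\label{thm:lbinf}
Assume that $k\to\infty$ and $d\to\infty$. If $r\le(1-\delta)R_\infty$, then $\beta_\infty(r)\to1-\alpha$.
\end{thm}

\section{Upper bounds}\label{s:ub}

\subsection{Three testing procedures for the Euclidean norm}

The first procedure is the test of \cite{LMM}, namely $\Psi_{1,\alpha}=\un\{\|\sqrt n\bar X_n\|^2>\upsilon_\alpha\}$, where $\bar X_n$ is the empirical mean.

The second one counts the observations in half-spaces, as higher criticism \cite{DJ} does on the line. For each integer $t\ge1$, fix a $(1/t)$-net $\mathcal U_t$ of the unit sphere with at most $(3t)^d$ points. For $\gamma\in\,]0,1[$, put
\[
p_t=1-\Phi(t),\qquad x_t=d\ln(3t)+\ln\frac{t(t+1)}\gamma,\qquad C(u,t)=\#\{i:\langle u,X_i\rangle>t\}.
\]
The test $\Psi_{2,\gamma}$ rejects if $C(u,t)>np_t+\sqrt{2np_tx_t}+x_t$ for some $t\ge1$ and some $u\in\mathcal U_t$.

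The third one scans the subsets of the sample; similar scans appear in \cite{BMVVX,KC}. For $1\le j\le n$, put
\[
y_j=j\ln\frac{en}j+\ln\frac{j(j+1)}\gamma,\qquad w_j=g^{-1}(2y_j/d).
\]
The test $\Psi_{3,\gamma}$ rejects if $\|Y_V\|^2>d(1+w_{|V|})$ for some nonempty $V$.

For $0<\gamma\le\alpha/3$, we combine them into
\[
\Psi^*=\max(\Psi_{1,\alpha-2\gamma},\ \Psi_{2,\gamma},\ \Psi_{3,\gamma}).
\]
We take either a constant $\gamma$ or $\gamma=\alpha/\{3\ln(e+n\wedge d)\}$. In both cases, $\ln(1/\gamma)$ is $O(d)$ and $o(\ln n)$.

\begin{thm}\label{thm:ub2}
The test $\Psi^*$ has level $\alpha$. If $k\to\infty$, then:
\begin{enumerate}
\item[(i)] for any $r$, $\ \sup_{\|\mu\|\ge r}\P_{\eps,\mu}(\Psi^*=0)\le F_{d,\alpha-2\gamma}(qr^2)+o(1)$;
\item[(ii)] if \eqref{eq:H} holds and $r\ge(1+\delta)R_2$, then $\sup_{\|\mu\|\ge r}\P_{\eps,\mu}(\Psi^*=0)\to0$.
\end{enumerate}
\end{thm}

With Theorem~\ref{thm:lb2}, this gives the whole error curve outside a window of relative width $o(1)$ around $R_2$. The error $\beta_2(r)$ equals $F_{d,\alpha}(qr^2)+o(1)$ below the window and tends to $0$ above it.

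\subsection{A testing procedure for the supremum norm}

Let $\psi_r(z)=\ln(1-\eps+\eps e^{rz-r^2/2})$. We apply a likelihood ratio test to each coordinate and each sign:
\[
\Psi_{4,\alpha}=\un\Big\{\max_{1\le j\le d}\ \max_{\sigma=\pm1}\ \sum_{i=1}^n\psi_{R_\infty}(\sigma X_{ij})>\ln(2d/\alpha)\Big\}.
\]

\begin{thm}\label{thm:ubinf}
The test $\Psi_{4,\alpha}$ has level $\alpha$. If $k\to\infty$ and $d\to\infty$, then
\[
\sup_{\|\mu\|_\infty\ge(1+\delta)R_\infty}\P_{\eps,\mu}(\Psi_{4,\alpha}=0)\to0 .
\]
\end{thm}

\section{The two remaining regimes}\label{s:rest}

Every sequence with $n\to\infty$ has a subsequence covered by Theorem~\ref{thm:main}(i) or by the following result.

\begin{thm}\label{thm:rest}
Let $n\to\infty$.
\begin{enumerate}
\item[(i)] Assume that $k\to\kappa\in[0,\infty[$, with $d$ arbitrary. Let $N$ be a Poisson variable with mean $\kappa$ and let $m\ge1$ be a fixed integer. Then
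\begin{align*}
\liminf\beta_2(r)&\ge(1-\alpha)\P(N\le m)&&\text{if } r\le(1-\delta)\varrho_m,\\
\limsup\beta_2(r)&\le(1-\alpha)\P(N< m)&&\text{if } r\ge(1+\delta)\varrho_m.
\end{align*}
In particular, $\underline r_2\sim\varrho_m$ if $\P(N<m)<\beta/(1-\alpha)<\P(N\le m)$. If $\beta/(1-\alpha)<e^{-\kappa}$, then $\underline r_2=\infty$ eventually.
\item[(ii)] Assume that $d$ and $r>0$ are fixed and that $q\to q_0\in\,]0,\infty[$. Let $G$ be the centered Gaussian field on $\{\|\mu\|=r\}$ with covariance $q_0(e^{\langle\mu,\mu'\rangle}-1)$. Then
\[
\beta_2(r)\to\sup_{c\ge0}\{\E\min(\Lambda,c)-\alpha c\},\qquad\text{where}\quad \Lambda=\int e^{G_\mu-q_0(e^{r^2}-1)/2}\,d\pi_r(\mu).
\]
Moreover, $\underline r_2\asymp1$ in this regime.
\end{enumerate}
\end{thm}

\section{Discussion}\label{s:disc}

Up to constants, the results reduce to one non-asymptotic formula.

\begin{cor}\label{cor:rate}
There is a constant $A(\alpha,\beta)$ such that, whenever $n\eps\ge A(\alpha,\beta)$,
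\[
\underline r_2^2\ \asymp\ \min\bigg\{\frac{\sqrt d}{n\eps^2},\ \ \ln\Big(e+\frac{d\wedge n\eps}{n\eps^2}\Big)+\sqrt{\frac{d\ln(e/\eps)}{n\eps}}\bigg\},
\]
with constants that depend only on $\alpha$ and $\beta$.
\end{cor}

The formulation of \cite{LMM} takes the worst case over $\eps$. Let $\underline\rho_p(M)$ be the infimum of the $\rho$ for which some level-$\alpha$ test has second kind error at most $\beta$ on $\{(\eps,\mu):\|\mu\|_p\le M,\ \eps\|\mu\|_p\ge\rho\}$. This worst case is governed by the Gaussian shift model, so the optimal constants do not involve $M$.

\begin{cor}\label{cor:const}
Put $\rho_2=\sqrt{\lambda_d/n}$ and $\rho_\infty=\sqrt{2\ln(d)/n}$. Assume that $\rho_p\ll M\ll n\rho_p$, and that $d\to\infty$ if $p=\infty$. Then $\underline\rho_p(M)\sim\rho_p$.
\end{cor}

Some questions remain. We do not describe $\beta_2(r)$ when $r/R_2\to1$. When $\beta/(1-\alpha)$ is exactly a value of the Poisson distribution function, Theorem~\ref{thm:rest}(i) only brackets the radius. The test $\Psi_{4,\alpha}$, unlike $\Psi^*$, uses $\eps$. Finally, $\Psi_{2,\gamma}$ and $\Psi_{3,\gamma}$ involve exhaustive searches, and we make no claim about tests that run in polynomial time.

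\section{Proof of Proposition~\ref{prop:exact} and Theorems~\ref{thm:lb2} and~\ref{thm:lbinf}}\label{s:plb}

For a nonnegative random variable $L$, put $B(L)=\sup_{c\ge0}\{\E\min(L,c)-\alpha c\}$. Functions of the sample are considered under $\P_0$. Since $L(1-\Psi)+c\Psi\ge\min(L,c)$, every level-$\alpha$ test satisfies
\[
\P_\pi(\Psi_\alpha=0)\ge B(L_\pi),
\]
with equality for the Neyman--Pearson test. The functional $B$ is nondecreasing and $1$-Lipschitz for the $L^1$ norm, and $B(p)=(1-\alpha)p$ for a constant $p$.

\subsection{Proof of Proposition~\ref{prop:exact}}

Each $L_\mu$ is a product of log-convex functions of the data, hence is convex. Therefore $L_{\pi_r}$ is convex. It is also invariant under a common orthogonal transformation of the $X_i$, and in particular it is even. Being real analytic and nonconstant, it has no atom under $\P_0$. The acceptance region of the Neyman--Pearson test is thus a symmetric convex set $\mathcal A=\{L_{\pi_r}\le c\}\subset\R^{nd}$.

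Anderson's theorem \cite{And} states that the standard Gaussian measure of $\mathcal A-tx$ is nonincreasing in $t\ge0$, for every $x$. Applying it conditionally on $S$ and using the invariance, we see that $\P_{\eps,\mu}(\mathcal A)$ is a nonincreasing function of $\|\mu\|$. Hence $\sup_{\|\mu\|\ge r}\P_{\eps,\mu}(\mathcal A)=\P_{\pi_r}(\mathcal A)=B(L_{\pi_r})$, which matches the lower bound. \hfill$\Box$

\subsection{Two lemmas}

The first lemma turns an exact second moment bound into an exact bound on the power.

\begin{lem}\label{lem:comp}
Let $0\le\tilde L\le L_\pi$ with $\E_0\tilde L\to1$. Let $W$ be a statistic with values in a fixed Euclidean space, whose law converges to $\nu$ under $\P_0$ and to $\Lambda\,d\nu$ under $\P_\pi$. If $\limsup\E_0\tilde L^2\le\int\Lambda^2d\nu<\infty$, then $\liminf B(L_\pi)\ge B(\Lambda)$, where $\Lambda$ is considered under $\nu$.
\end{lem}

\begin{proof}
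Take a bounded continuous $\Lambda_0\ge0$ with $\|\Lambda_0-\Lambda\|_{L^2(\nu)}\le\eta$. Since $\E_0|L_\pi-\tilde L|\to0$, we have $\E_0[\tilde L\Lambda_0(W)]\to\int\Lambda_0\Lambda\,d\nu$. Expanding the square gives $\limsup\E_0(\tilde L-\Lambda_0(W))^2\le\eta^2$. Hence $\liminf\E_0\min(L_\pi,c)\ge\int\min(\Lambda,c)\,d\nu-2\eta$ for every $c$, and $\eta$ is arbitrary.
\end{proof}

The second lemma concerns the Gaussian prior $\pi=\N_d(0,(r^2/d)I_d)$. Let $L_V$ be the likelihood ratio of the model in which $S=V$ and $\mu\sim\pi$, so that $L_\pi=\E_S L_S$. Put $\theta_j=jr^2/d$. Then $L_\emptyset=1$ and, for $|V|=j\ge1$,
\begin{equation}\label{eq:LV}
\ln L_V=\frac{\theta_j}{2(1+\theta_j)}\|Y_V\|^2-\frac d2\ln(1+\theta_j).
\end{equation}
Let $S'$ be an independent copy of $S$, and let $J=|S\cap S'|\sim\mathcal B(n,\eps^2)$. Given $S$ and $S'$, with $\mu,\mu'$ drawn independently from $\pi$,
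\begin{equation}\label{eq:LL}
\E_0[L_SL_{S'}]=\E\, e^{J\langle\mu,\mu'\rangle}=(1-\theta_J^2)^{-d/2},\qquad
\E_0[L_{S'}\mid (X_i)_{i\in S}]=L_{S\cap S'},
\end{equation}
where the power is read as $+\infty$ if $\theta_J\ge1$.

\begin{lem}\label{lem:trunc}
Assume that $d\to\infty$ and $\eps\to0$. Let $m\ge1$ be a real number, possibly varying, with $k=O(m)$ and $r\le(1-\delta)\varrho_m$. There exist $\zeta=\zeta(\delta)>0$ and $0\le\tilde L\le L_\pi$ such that, with $j_0=me^{-\zeta\ell}$,
\[
\E_0\tilde L=\P(|S|\le m)-o(1),\qquad
\E_0\tilde L^2\le\E\Big[(1-\theta_J^2)^{-d/2}\,\un\{|S|\vee|S'|\le m,\ J\le j_0\}\Big]+o(1).
\]
\end{lem}

\begin{proof}
Put $\eta=\delta/14$ and $\zeta=\eta^2/2$. Define the event
\[
\Omega_S=\big\{\ln L_V\le(1-\delta/2)|V|\ell\ \text{ for all } V\subset S\text{ with }|V|>j_0\big\},
\]
and let $\tilde L=\E_S[L_S\un_{|S|\le m}\un_{\Omega_S}]$.

\emph{First moment.} Let $D_j=\frac d2g(\theta_j)$. By the convexity of $g$ and the definition of $\varrho_m$,
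\[
D_j\le\frac jm(1-\delta)^2\,\frac d2\,g\Big(\frac{m\varrho_m^2}d\Big)\le(1-\delta)j\ell\qquad\text{for } j\le m.
\]
We condition on $S$ with $|S|\le m$, and on $\mu$ with $\|\mu\|^2\le(1+\eta)r^2$. The latter event has prior probability tending to $1$. For $V\subset S$ with $|V|=j$, the variable $\|Y_V\|^2$ is noncentral chi-squared with noncentrality at most $(1+\eta)d\theta_j$. By \eqref{eq:birge}, with probability at least $1-e^{-x}$,
\[
\|Y_V\|^2\le d(1+\theta_j)+\eta d\theta_j+4\sqrt{d(1+\theta_j)x}+2x .
\]
We insert this in \eqref{eq:LV} and use $d\theta_j^2/(1+\theta_j)\le4D_j$, which follows from \eqref{eq:g}. With $x=\eta^2j\ell$, we obtain
\[
\ln L_V\le(1+2\eta)D_j+4\sqrt{D_jx}+x\le(1-\delta+7\eta)j\ell=(1-\delta/2)j\ell .
\]
For $j>j_0$, there are at most $(em/j)^j\le e^{j(1+\zeta\ell)}$ such subsets. So $\Omega_S$ fails with conditional probability at most $\sum_{j\ge1}e^{j(1-\zeta\ell)}$, which tends to $0$. This proves the first claim.

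\emph{Second moment.} For the pairs $(S,S')$ with $J\le j_0$, we drop $\Omega_S$ and $\Omega_{S'}$ and use the first identity in \eqref{eq:LL}. For the pairs with $J>j_0$, we drop only $\Omega_{S'}$. As $\Omega_S$ depends only on $(X_i)_{i\in S}$, the second identity gives
\[
\E_0[L_S\un_{\Omega_S}L_{S'}]=\E_0[L_S\un_{\Omega_S}L_{S\cap S'}]\le e^{(1-\delta/2)J\ell}.
\]
Now $\P(J=j)\le(eq/j)^j$ and $q=ke^{1-\ell}$. These pairs therefore contribute at most
\[
\sum_{j\ge1}\big(e^2(k/m)\,e^{-(\delta/2-\zeta)\ell}\big)^j\to0.\qedhere
\]
\end{proof}

The Gaussian prior is not supported on $\{\|\mu\|\ge r\}$. However, if its scale is $r(1+d^{-1/4})$, it gives this set a mass tending to $1$ as $d\to\infty$. This change of scale affects none of the limits below, and it only requires a smaller $\delta$. We therefore keep writing $r$ for the scale.

\subsection{Proof of Theorem~\ref{thm:lb2}}

We may assume that $qr^2/\sqrt d\to\tau\in[0,\infty]$, and that $d$ is constant or tends to infinity. If $\tau=\infty$, then $F_{d,\alpha}(qr^2)\to0$ and there is nothing to prove, so let $\tau<\infty$. For $\mu,\mu'$ independent with law $\pi_r$, put $U=\langle\mu,\mu'\rangle/r^2$. Then
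\begin{equation}\label{eq:second}
\E_0[L_\mu L_{\mu'}]=\big(1+\eps^2(e^{r^2U}-1)\big)^n\le\exp\big\{q(e^{r^2U}-1)\big\}.
\end{equation}

\paragraph{Case 1: $d$ is constant.} Then $d\le k$ eventually, and by \eqref{eq:H} we may assume that $q\to0$ or $q\to\infty$.

If $q\to0$, Lemma~\ref{lem:R} shows that $R\to\infty$ and then that $nK(\eps,r)\to0$. Pinsker's inequality gives $\beta_2(r)\to1-\alpha$, which is enough.

If $q\to\infty$, then $r\to0$ and $qr^2\to\lambda=\tau\sqrt d$. We apply Lemma~\ref{lem:comp} with $\pi=\pi_r$, $\tilde L=L_\pi$ and $W=\sqrt n\bar X_n$. Since $|S|/k\to1$ in probability, the limits are $\nu=\N_d(0,I_d)$ and $\Lambda(w)=\int e^{\sqrt\lambda\langle u,w\rangle-\lambda/2}d\pi_1(u)$. By \eqref{eq:second}, $\limsup\E_0L_\pi^2\le\E e^{\lambda U}=\int\Lambda^2d\nu$. As $\Lambda$ is a nondecreasing function of $\|w\|$, we have $B(\Lambda)=F_{d,\alpha}(\lambda)$.

\medskip
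From now on $d\to\infty$, and we take $W=(\|\sqrt n\bar X_n\|^2-d)/\sqrt{2d}$. Given $(S,\mu)$, the variable $\|\sqrt n\bar X_n\|^2$ has noncentrality $|S|^2\|\mu\|^2/n$. Under the uniform prior and under the Gaussian prior, this is $(\tau+o_\P(1))\sqrt d$. So $W$ converges to $\N(0,1)$ under $\P_0$ and to $\N(\tau/\sqrt2,1)$ under $\P_\pi$. For this pair, $\int\Lambda^2d\nu=e^{\tau^2/2}$ and $B(\Lambda)=\Phi(z_\alpha-\tau/\sqrt2)=\lim F_{d,\alpha}(qr^2)$. By Lemma~\ref{lem:comp}, it is enough to find $0\le\tilde L\le L_\pi$ with
\begin{equation}\label{eq:goal}
\E_0\tilde L\to1\qquad\text{and}\qquad\limsup\E_0\tilde L^2\le e^{\tau^2/2}.
\end{equation}

\paragraph{Case 2: $d\to\infty$ and $d\le k$.} We have
\begin{equation}\label{eq:small}
nK(\eps,r)=o(d)\qquad\text{and}\qquad qr^4e^{r^2/4}=o(d).
\end{equation}
Indeed, if $r\to\infty$ this is Lemma~\ref{lem:R}(c). If $r$ is bounded, both terms are $O(qr^2)=O(\sqrt d)$, because $K(\eps,r)\le\eps^2(e^{r^2}-1)$.

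Take $\pi=\pi_r$ and $\tilde L=\int L_\mu\un\{L_\mu\le e^{d/64}\}\,d\pi(\mu)$. Since $x\ln x\ge-1$, we have $\E_{\eps,\mu}(\ln L_\mu)_+\le nK(\eps,r)+1$. Markov's inequality and \eqref{eq:small} then give $\E_0\tilde L\to1$.

Recall that $\sqrt d\,U$ converges in law to $\N(0,1)$ and that $\P(\sqrt d\,|U|>x)\le2e^{-x^2/2}$. The pairs $(\mu,\mu')$ with $|U|>1/4$ contribute at most $2e^{-d/32}e^{d/64}\to0$ to $\E_0\tilde L^2$. For $|U|\le1/4$, the exponent in \eqref{eq:second} is at most
\[
qr^2U+\tfrac12qr^4e^{r^2/4}U^2=(\tau+o(1))\sqrt d\,U+o(1)\,dU^2 .
\]
The tail bound makes the exponentials of these variables uniformly integrable. Their mean thus tends to $e^{\tau^2/2}$, and \eqref{eq:goal} holds.

\paragraph{Case 3: $d>k$.} We use the Gaussian prior.

Suppose first that $\eps$ is bounded away from $0$, and take $\tilde L=L_\pi$. Then $Jr^2\le nr^2=O(\sqrt d)$, and $J/q\to1$ in probability. So $(1-\theta_J^2)^{-d/2}$ is bounded and tends to $e^{\tau^2/2}$ in probability, which gives \eqref{eq:goal}.

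Suppose now that $\eps\to0$, and put $m=(1+\delta)k$. Since $m\varrho_m^2\ge k\varrho_k^2$, we have $r\le(1-\delta/2)\varrho_m$. Lemma~\ref{lem:trunc}, applied with $\delta/2$, provides $\tilde L$ with $\E_0\tilde L\to1$. Put $\theta_m=mr^2/d$. We have $g(\theta_m)\le2m\ell/d\le4\ell$. By \eqref{eq:g}, this gives $\theta_m=O(\ell)$ and $d\theta_m^2\le4m\ell(1+\theta_m)=O(m\ell^2)$. Hence, uniformly in $j\le j_0$,
\[
\theta_j\le e^{-\zeta\ell}\theta_m\to0,\qquad d\theta_j^2=(j/m)^2d\theta_m^2\le j\,O(\ell^2e^{-\zeta\ell}).
\]
So there is a deterministic $\omega\to0$ such that, on $\{J\le j_0\}$,
\[
(1-\theta_J^2)^{-d/2}\le\min\Big\{e^{\omega J},\ \exp\Big((1+\omega)\frac{J^2r^4}{2d}\Big)\Big\}.
\]
If $q$ is bounded, the mean of the first bound is at most $\exp\{q(e^\omega-1)\}\to1$. If $q\to\infty$, we use the second bound on $\{J\le3q\}$, where it is bounded and tends to $e^{\tau^2/2}$ in probability. On the complement,
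\[
\E[e^{\omega J}\un_{J>3q}]\le\E\, e^{(1+\omega)J-3q}\le\exp\{q(e^{1+\omega}-4)\}\to0 .
\]
In both situations \eqref{eq:goal} holds. \hfill$\Box$

\subsection{Proof of Theorem~\ref{thm:lbinf}}

Put $h=\ln d$ and $I(r)=r\,\partial_rK(\eps,r)$. By the mean value theorem, there is $r\in[(1-\delta)R_\infty,(1-\delta/2)R_\infty]$ with $nI(r)\le2h/\delta$. As $\beta_\infty$ is nonincreasing, it is enough to treat this $r$.

Let $\pi$ be uniform on $\{re_1,\dots,re_d\}$, where $(e_j)$ is the canonical basis. Then $L_\pi=d^{-1}\sum_je^{T_j}$, with $T_j=\sum_i\psi_r(X_{ij})$. By Lemma~\ref{lem:var}, under $\P_{\eps,re_j}$,
\[
\E T_j=nK(\eps,r)\le(1-\delta/2)h,\qquad \Var T_j\le2nI(r)+\frac{(nI(r))^2}k=o(h^2).
\]
So $\tilde L=d^{-1}\sum_je^{T_j}\un\{T_j\le(1-\delta/4)h\}$ satisfies $\E_0\tilde L\to1$. Its terms are independent under $\P_0$, whence $\Var_0\tilde L\le d^{-\delta/4}$. Thus $B(L_\pi)\ge B(\tilde L)\to1-\alpha$. The reverse inequality $\beta_\infty\le 1-\alpha$ follows by using $\Psi_{1,\alpha}$. \hfill$\Box$

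\section{Proof of Theorems~\ref{thm:ub2} and~\ref{thm:ubinf}}\label{s:pub}

\subsection{Proof of Theorem~\ref{thm:ub2}}

\paragraph{Level.} By Bernstein's inequality and a union bound, $\Psi_{2,\gamma}$ has level at most $\sum_t(3t)^de^{-x_t}=\gamma$. By \eqref{eq:chernoff}, $\Psi_{3,\gamma}$ has level at most $\sum_j\binom nje^{-y_j}\le\gamma$. So $\Psi^*$ has level $\alpha$.

\paragraph{Proof of (i).} Given $S$, the test $\Psi_{1,\alpha-2\gamma}$ accepts with probability
\begin{equation}\label{eq:mean}
F_{d,\alpha-2\gamma}(|S|^2\|\mu\|^2/n)\le F_{d,\alpha-2\gamma}\big(qr^2(|S|/k)^2\big).
\end{equation}
Since $|S|/k\to1$ in probability, (i) follows from the continuity property in Appendix~\ref{a:chi}.

\paragraph{Power of the scan.} We claim that, for integers $m\ge1$,
\begin{equation}\label{eq:scan}
y_m\sim m\ell\to\infty\quad\Longrightarrow\quad\sup_{\|\mu\|\ge(1+\delta)\varrho_m}\P_{\eps,\mu}(\Psi_{3,\gamma}=0,\ |S|\ge m)\to0 .
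\end{equation}
Indeed, $dw_m\sim m\varrho_m^2$ by \eqref{eq:ginv}. Given $S$, fix $V\subset S$ with $|V|=m$. Eventually, $\|Y_V\|^2$ stochastically dominates $\chi^2_d((1+\delta)dw_m)$, whose variance is at most $8d(1+w_m)$. By Chebyshev's inequality and \eqref{eq:g},
\[
\P\big(\|Y_V\|^2\le d(1+w_m)\mid S\big)\le\frac{8(1+w_m)}{\delta^2dw_m^2}\le\frac8{\delta^2d\,g(w_m)}=\frac4{\delta^2y_m}\to0 .
\]

Now take $m=\lfloor k-k^{2/3}\rfloor$. Then $\P(|S|\ge m)\to1$ and $\varrho_m\sim\varrho_k$. Moreover,
\begin{equation}\label{eq:ym}
y_m=m\ell+m\ln(k/m)+\ln\{m(m+1)/\gamma\}\sim m\ell,
\end{equation}
because $\ln(1/\gamma)=o(\ln n)$ and $\ln n\le\ell+\ln k\le2k\ell$. So the second kind error of $\Psi_{3,\gamma}$ tends to $0$ whenever $\liminf r/\varrho_k>1$.

\paragraph{Proof of (ii).} Let $r=(1+\delta)R$. If $R$ is bounded, Lemma~\ref{lem:R}(a) gives $d=O(q)$. Then \eqref{eq:H} forces $q\to\infty$, so that $qr^2/\sqrt d\to\infty$ and (i) applies. If $d>k$, then $R=\varrho_k$ and the scan succeeds. We may thus assume that $R\to\infty$ and $d\le k$. Let $a$ be as in Lemma~\ref{lem:R}(b).

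If $a\le\delta/2$, then $r^2=2\ell(1+\delta)^2/(1+2a)\ge2(1+\delta)\ell$. Since $k\ell/d\to\infty$, we have $\varrho_k^2\sim2\ell$, and the scan succeeds again.

If $a>\delta/2$, we use $\Psi_{2,\gamma}$ with $t=\lceil(1+a)R\rceil$. For $\|\mu\|\ge r$, some $u\in\mathcal U_t$ satisfies $\langle u,\mu\rangle\ge(1-1/(2t^2))\|\mu\|\ge(1+\delta/2)R$ eventually. So $C(u,t)$ stochastically dominates $\mathcal B(n,p_t+\Delta)$, where
\[
\Delta=\eps\int_{t-(1+\delta/2)R}^t\phi_1(x)\,dx\ \ge\ \eps\,\phi_1\big((a-\delta/2)R+2\big)\ \ge\ \eps\exp\Big\{-\frac{a^2R^2}2+\frac{\delta^2R^2}8-O(R)\Big\}.
\]
Here we used $(a-\delta/2)^2\le a^2-\delta^2/4$. Recall that $k=de^s$, $q=de^{1-(\ell-s)}$ and $p_t\le e^{-(1+a)^2R^2/2}$. The relations of Lemma~\ref{lem:R}(b) then give
\[
n\Delta\ge d\,e^{\delta^2R^2/8-O(R)},\qquad \frac{(n\Delta)^2}{np_t}\ge d\,e^{\delta^2R^2/4-O(R)} .
\]
Since $x_t=O(d\ln R)$, it follows that $\sqrt{2np_tx_t}+x_t=o(n\Delta)$. By Chebyshev's inequality, the second kind error is eventually at most $4n(p_t+\Delta)/(n\Delta)^2$, which tends to $0$. \hfill$\Box$

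\subsection{Proof of Theorem~\ref{thm:ubinf}}

The exponential of each of the $2d$ sums has mean $1$ under $\P_0$, so the level follows from Markov's inequality.

Put $r=R_\infty$ and $h=\ln d$, and let $H$ and $I$ be as in Lemma~\ref{lem:var}. The function $\psi_r$ is increasing. It is therefore enough to consider $T=\sum_i\psi_r(X_{ij})$ when $\mu_j=x$, for a single $x\le(1+\delta)r$ of our choice.

For $x\ge r$, put $\Gamma(x)=k(H(x)-H(r))$, so that $\E T=h+\Gamma(x)$. By convexity and Lemma~\ref{lem:var},
\[
\Gamma(x)\ge(x/r-1)\,nI\ge(x/r-1)\,h .
\]
The mean value theorem, applied to $1/\Gamma$ on $[(1+\delta/2)r,(1+\delta)r]$, gives a point $x$ of this interval where $r\Gamma'(x)\le4\Gamma(x)^2/(\delta^2h)$. At this point, we also have $k(H(x)-H(0))\le\Gamma(x)+nI\le(1+2/\delta)\Gamma(x)$. Lemma~\ref{lem:var} now yields
\[
\frac{\Var T}{\Gamma(x)^2}\le\frac8{\delta^2h}+\frac{(1+2/\delta)^2}k\to0 .
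\]
With probability tending to $1$, we get $T\ge h+\Gamma(x)/2\ge(1+\delta/4)h>\ln(2d/\alpha)$. \hfill$\Box$

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:rest} and of the corollaries}\label{s:prest}

\subsection{Proof of Theorem~\ref{thm:main}}

Part (ii) follows from Theorems~\ref{thm:lbinf} and~\ref{thm:ubinf}. For (i), let $r^*$ be the stated minimum. By Appendix~\ref{a:chi}, there is $\gamma_0=\gamma_0(\alpha,\beta,\delta)>0$ such that, for $\gamma\le\gamma_0$,
\[
\sup_dF_{d,\alpha-2\gamma}\big((1+\delta)^2\lambda_d\big)<\beta<\inf_dF_{d,\alpha}\big((1-\delta)^2\lambda_d\big).
\]
Theorem~\ref{thm:lb2} then gives $\beta_2((1-\delta)r^*)>\beta$ eventually. Theorem~\ref{thm:ub2} shows that $\Psi^*$ eventually has second kind error at most $\beta$ on $\{\|\mu\|\ge(1+\delta)r^*\}$. If $d\to\infty$, the choice $\gamma=\alpha/\{3\ln(e+n\wedge d)\}$ tends to $0$ and so works for every $\delta$. \hfill$\Box$

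\subsection{Proof of Theorem~\ref{thm:rest}}

(i) Here $\ell\to\infty$ and $|S|$ converges in law to $N$. Let $r\le(1-\delta)\varrho_m$.

If $d\to\infty$, we apply Lemma~\ref{lem:trunc}. Eventually $j_0<1$, so that $\E_0\tilde L^2\le\P(|S|\le m)^2+o(1)$. Thus $\tilde L$ tends to the constant $\P(N\le m)$ in $L^2$, and $B(L_\pi)\ge(1-\alpha)\P(N\le m)-o(1)$.

If $d$ is bounded, then $\varrho_m^2\sim2\ell$, so that $r^2\le2(1-\delta)\ell$ eventually. Inequality \eqref{eq:KL} with $b=\delta$ gives $nK(\eps,r)=O(e^{-\delta^3\ell})$. Hence $\beta_2(r)\to1-\alpha$.

For the upper bound, we may assume that $\kappa>0$, since otherwise $\P(N<m)=1$ and $\Psi_{1,\alpha}$ suffices. We use $\Psi^*$ with a constant $\gamma$. The expression of $y_m$ in \eqref{eq:ym} shows that $y_m=m\ell+O(1)$, so \eqref{eq:scan} applies on $\{|S|\ge m\}$. Given any $S$, the acceptance probability is at most $1-\alpha+2\gamma$, by \eqref{eq:mean}. We conclude by letting $\gamma\to0$.

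Finally, the event $\{S=\emptyset\}$ gives $\beta_2(r)\ge(1-\alpha)(1-\eps)^n$ for every $r$.

\medskip
(ii) Write $\ln L_\mu=\sum_i\ln(1+\eps Z_i(\mu))$, with $Z_i(\mu)=e^{\langle\mu,X_i\rangle-r^2/2}-1$. Under $\P_0$, these variables are i.i.d.\ in $i$, centered and larger than $-1$. They have moments of all orders and covariance $e^{\langle\mu,\mu'\rangle}-1$. Since $n\eps^2\to q_0$ and $n\eps^3\to0$, a Taylor expansion and the central limit theorem show that the finite-dimensional laws of $\ln L_\mu$ converge to those of $G_\mu-q_0(e^{r^2}-1)/2$.

Replace the integral defining $L_{\pi_r}$ by an average over $j$ independent points drawn from $\pi_r$. By \eqref{eq:second}, the mean squared error is at most $\exp\{q(e^{r^2}-1)\}/j$. The same bound, with $q_0$, holds for $\Lambda$. Hence $L_{\pi_r}$ converges in law to $\Lambda$. For variables of mean $1$, the supremum defining $B$ may be restricted to $c\le1/\alpha$. Therefore $B(L_{\pi_r})\to B(\Lambda)$, and Proposition~\ref{prop:exact} gives the limit.

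By \eqref{eq:second}, $\E_0|L_{\pi_r}-1|$ is small for small $r$, uniformly in $n$, so $\underline r_2$ is bounded below. It is bounded above by Theorem~\ref{thm:ub2}(i). \hfill$\Box$

\subsection{Proof of Corollaries~\ref{cor:rate} and~\ref{cor:const}}

For Corollary~\ref{cor:rate}, note that $\lambda_d\asymp\sqrt d$, and that $R^2$ has the order of the second term of the minimum. For $d>k$, this follows from $g^{-1}(y)\asymp y+\sqrt y$. For $d\le k$, it follows from $R^2\asymp\max(1,\ell-s)$ and $d\ell/k=\ell e^{-s}\le1+(\ell-s)_+$.

If the corollary failed, the ratio of its two sides would tend to $0$ or to $\infty$ along a sequence with $k\to\infty$. Along a subsequence, either \eqref{eq:H} holds, or $d$ is constant and $q\to q_0\in\,]0,\infty[$. This contradicts Theorem~\ref{thm:main} in the first case and Theorem~\ref{thm:rest}(ii) in the second.

For the lower bound in Corollary~\ref{cor:const}, let $\eps\uparrow1$ with $n$ fixed. The model converges in total variation, uniformly in $\mu$, to the Gaussian shift model. There, the classical separation radii are $\rho_2$ and $(1+o(1))\rho_\infty$ \cite{IS}. They are obtained from priors on $\{\|\mu\|_p=r\}$, and these are admissible because $\rho_p\ll M$.

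For the upper bound, every alternative with $\eps\|\mu\|_p\ge(1+\delta)\rho_p$ has $k\ge n\rho_p/M\to\infty$. Given $S$, the vector $\sqrt n\bar X_n$ is thus Gaussian with identity covariance and mean $(1+o_\P(1))\sqrt n\,\eps\mu$, uniformly over these alternatives. It remains to use $\Psi_{1,\alpha}$ for $p=2$, and the test $\un\{\|\sqrt n\bar X_n\|_\infty>\sqrt{2\ln(2d/\alpha)}\}$ for $p=\infty$. \hfill$\Box$

\appendix

\section{Chi-squared distributions and the function $g$}\label{a:chi}

The function $g$ is convex and increasing, with $g(0)=0$. From $g'(x)=x/(1+x)$, we get
\begin{equation}\label{eq:g}
\frac{x^2}{2(1+x)}\le g(x)\le\frac{x^2}{1+x}.
\end{equation}
Consequently, $\max(y,\sqrt y)\le g^{-1}(y)\le2y+\sqrt{2y}$. Also, $g^{-1}(y)\sim y$ as $y\to\infty$, and $g^{-1}(y)\sim\sqrt{2y}$ as $y\to0$. By concavity,
\begin{equation}\label{eq:ginv}
y'\sim y\quad\Longrightarrow\quad g^{-1}(y')\sim g^{-1}(y).
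\end{equation}

The law $\chi^2_d(\lambda)$ is stochastically increasing in $\lambda$, with mean $d+\lambda$ and variance $2d+4\lambda$. For $x>0$, Chernoff's bound and Lemma 8.1 of \cite{Bir} give
\begin{gather}
\P\big(\chi_d^2\ge d(1+x)\big)\le e^{-dg(x)/2},\label{eq:chernoff}\\
\P\big(\chi_d^2(\lambda)\ge d+\lambda+2\sqrt{(d+2\lambda)x}+2x\big)\le e^{-x}.\label{eq:birge}
\end{gather}
By the central limit theorem and monotonicity, the map $(d,\alpha,\tau)\mapsto F_{d,\alpha}(\tau\sqrt d)$ extends continuously to $\{1,2,\dots,\infty\}\times\,]0,1[\,\times[0,\infty]$. Its value at $d=\infty$ is $\Phi(z_\alpha-\tau/\sqrt2)$. For each $(d,\alpha)$, it decreases strictly in $\tau$ from $1-\alpha$ to $0$. The uniform statements used above follow by compactness.

\section{Unidimensional estimates}\label{a:uni}

Let $Z\sim\N(0,1)$. We first show that, for $0<b\le1$,
\begin{equation}\label{eq:KL}
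K(\eps,r)\le\frac2b\,\eps^{1+b}e^{b(1+b)r^2/2}.
\end{equation}
We have $x\ln x-x+1\le|x-1|^{1+b}/b$ for all $x\ge0$. For $x\le1$, the left side is at most $(x-1)^2$. For $x\ge1$, it is at most $(x-1)\ln x$, and $\ln x\le(x-1)^b/b$. We apply this to $x=1+\eps(\Xi-1)$ with $\Xi=e^{rZ-r^2/2}$. Since $\E|\Xi-1|^{1+b}\le1+\E\,\Xi^{1+b}\le2e^{b(1+b)r^2/2}$, inequality \eqref{eq:KL} follows.

\begin{lem}\label{lem:R}
Let $R=R_2$.
\begin{enumerate}
\item[(a)] We always have $R^2\ge2/3$. If $R$ is bounded, then $d=O(q)$.
\item[(b)] Let $d\le k$ and $R>1$. Put $a=1$ in the first line of \eqref{eq:R}, and $a=\sqrt{2s}/R$ in the second. Then $a\in[0,1]$ and
\[
s\ge a^2R^2/2,\qquad \ell-s=(1/2+a-a^2/2)R^2 .
\]
In the second line, $\ell=(1/2+a)R^2$.
\item[(c)] If $d\le k$, $R\to\infty$ and $r\le(1-\delta)R$, then $nK(\eps,r)=o(d)$ and $qr^4e^{r^2/4}=o(d)$.
\end{enumerate}
\end{lem}

\begin{proof}
In the second line of \eqref{eq:R}, $(R+\sqrt{2s})^2=2\ell+2s$. This gives $\ell=(1/2+a)R^2$ and $s=a^2R^2/2$, and $3s<\ell$ is equivalent to $a<1$. These identities do not need $R>1$. In the first line, if $R>1$, then $R^2=\ell-s\le2s$. This proves (b).

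For (a), if $d\le k$, the same relations give $R^2\ge2/3$ and $\ln(ed/q)=\ell-s\le R^2$. If $d>k$, then $R^2\ge2\ell$ and $R^4\ge2d\ell/k$. So a bound on $R$ bounds both $1/\eps$ and $d/k$.

For (c), part (b) gives $q\le de^{1-R^2/2}$, and the second claim follows. Next, \eqref{eq:KL} gives
\[
nK(\eps,r)\le\frac{2e}b\,d\,e^{E},\qquad E=s-b\ell+b(1+b)r^2/2 .
\]
Take $b=\max(a,\delta)$. In the first line, $E=r^2-R^2\le-\delta R^2$. In the second line,
\[
2E=(b-a)^2R^2-b(1+b)(R^2-r^2)\le\delta^2R^2\{1-(1+\delta)(2-\delta)\}\le-\delta^2R^2 .
\]
In both cases $E\to-\infty$.
\end{proof}

\begin{lem}\label{lem:var}
Fix $r>0$. Put $H(x)=\E\psi_r(Z+x)$ and $I=r\,\partial_rK(\eps,r)$. Then $H$ is increasing and convex, and
\[
K(\eps,r)\le\eps\big(H(r)-H(0)\big)\le\eps rH'(r)=I .
\]
In particular, $K(\eps,r)/r$ is nondecreasing in $r$, and $R_\infty$ is well defined. If $X$ has density $(1-\eps)\phi_1+\eps\phi_1(\cdot-x)$ with $x\ge r$, then
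\[
\E\psi_r(X)=K(\eps,r)+\eps\big(H(x)-H(r)\big),\qquad
\Var\psi_r(X)\le2\eps rH'(x)+\eps\big(H(x)-H(0)\big)^2 .
\]
\end{lem}

\begin{proof}
Let $f=(1-\eps)\phi_1+\eps\phi_1(\cdot-r)$ and $w=\eps\phi_1(\cdot-r)/f$. Then $\psi_r'=rw$, where $w$ is increasing with values in $]0,1[$. So $\psi_r$ and $H$ are increasing and convex. Differentiating $K=\int f\ln(f/\phi_1)$ gives $\partial_rK=\int\psi_r\,\partial_rf=\eps H'(r)$. We have $K=H(0)+\eps(H(r)-H(0))$, and $H(0)\le0$ by Jensen's inequality. Together with convexity, this proves the first display. The formula for the mean is immediate.

For the variance, we condition on the component and use the Gaussian Poincar\'e inequality:
\[
\Var\psi_r(X)\le(1-\eps)\E\psi_r'(Z)^2+\eps\,\E\psi_r'(Z+x)^2+\eps\big(H(x)-H(0)\big)^2 .
\]
The second term is at most $\eps rH'(x)$, because $0\le\psi_r'\le r$. The first is at most
\[
r^2\int w^2f=r^2\eps\int w\,\phi_1(\cdot-r)=\eps rH'(r)\le\eps rH'(x).\qedhere
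\]
\end{proof}

\end{document}
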